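\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\im}{im}

\title[Parametric bumpy metric theorem]{Parametric bumpy metric theorem for arbitrary distributions and all energy levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

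\begin{abstract}
We prove that for a convex Hamiltonian on an arbitrary distribution, one generic potential makes the periodic orbits of every energy level have finite multiplicity, and makes the degenerate ones isolated. The only exceptions are the orbits with a periodic abnormal lift, for which both conclusions always fail. We also determine the co-orientable co-rank $1$ distributions on which bumpy metrics are dense.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A closed orbit of a Hamiltonian flow is \emph{non-degenerate} when no eigenvalue of its linearized Poincar\'e map, taken inside the energy level, is a root of unity. A metric is \emph{bumpy} when this holds for every closed orbit of its geodesic flow. The genericity of bumpy Riemannian metrics comes from the work of Abraham \cite{Abr70}, Klingenberg and Takens \cite{KT72}, and Anosov \cite{Ano83}. See \cite{Rob70} for Hamiltonians and \cite{RT20} for Finsler metrics.

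In Ma\~n\'e's version of the problem, only a potential may be added to the Hamiltonian. For convex Hamiltonians, orbits with an arc that is traversed only once were treated in \cite{Oli08,RR12,AB20}, and Bernard \cite{Ber23} completed the theorem by treating round trip orbits. The non-convex case is studied in \cite{AB22}.

Aslani and Zhang \cite{AZ24} proved a sub-Riemannian version. They fix a distribution of co-rank $1$ and a supercritical energy, and they perturb both the potential and the kinetic energy, which is sub-Riemannian or reversible sub-Finsler. They conclude that, generically, the closed orbits with non-singular projection are non-degenerate.

In these results on potentials, the energy level is chosen before the perturbation. Our main result describes all energy levels at once, and more generally all members of a finite-dimensional family. It assumes nothing about the distribution, and it needs neither reversibility nor supercriticality.

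Let $M$ be a second countable manifold of dimension $d+1\ge2$. Let $\cD\subset TM$ be a smooth sub-bundle of rank $m\ge 1$, with annihilator $\cD^\perp\subset T^*M$. The case $\cD=TM$ is allowed. We write $X_1,\dots,X_m$ for a local frame of $\cD$.

\begin{definition}
A \emph{$\cD$-Hamiltonian} is a function on $T^*M$, or on $T^*M\setminus\cD^\perp$, of the local form
\[
H(q,p)=h\big(q,\,p\cdot X_1(q),\dots,p\cdot X_m(q)\big),
\]
where $h$ is smooth and has positive definite Hessian in its last $m$ variables. It is \emph{sub-Riemannian} if it is quadratic in $p$, and \emph{sub-Finsler} if it is positively homogeneous of degree $2$. It is \emph{reversible} if it is even in $p$.
\end{definition}

An \emph{abnormal lift} of a horizontal curve $\dot q=\sum_i c_i(t)X_i(q)$ is a solution of
\begin{equation}\label{eq:adjoint}
\dot\eta=-\sum_i c_i\,\eta\cdot\partial_qX_i(q)
\end{equation}
such that $\eta(t)\in\cD^\perp_{q(t)}$ for all $t$. This notion does not depend on the frame, the coordinates or the parametrization. The $\cD$-singular curves are those with a nonzero abnormal lift \cite[Chapter 5]{Mon02}.

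\begin{definition}
A \emph{cycle} is a pair $(\theta,T)$, taken up to time translation, where $\theta=(q,p)$ is a non-constant periodic orbit and $T>0$ is one of its periods, not necessarily minimal. Let $P$ be the Poincar\'e map in the energy level with return time close to $T$, and let $x_0$ be the fixed point given by $\theta$.
\begin{itemize}
\item The cycle is \emph{degenerate} if $1$ is an eigenvalue of $dP(x_0)$.
\item Its \emph{multiplicity} is the codimension in $\R[[x-x_0]]$ of the ideal generated by the Taylor series of the components of $P(x)-x$.
\item It is \emph{obstructed} if $q$ has a nonzero $T$-periodic abnormal lift, and \emph{unobstructed} otherwise.
\end{itemize}
\end{definition}

Thus a closed orbit is non-degenerate exactly when none of its cycles is degenerate. If the multiplicity $\mu$ is finite, Nakayama's lemma gives
\begin{equation}\label{eq:loj}
|x-x_0|^\mu\le C\,|P(x)-x|\qquad\text{near }x_0,
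\end{equation}
so $x_0$ is an isolated fixed point.

Give $C^\infty(M)$ the topology of smooth convergence on compact sets. Fix a separable Fr\'echet space $E$ that is continuously and densely included in $C^\infty(M)$. It may be $C^\infty(M)$ itself or, for instance, a Banach space of real analytic functions.

\begin{definition}
A subset of $E$ is \emph{thin} if it is covered by countably many closed sets $B_i$ such that, for some nonzero $f_i\in E$, the set $B_i$ meets every line parallel to $f_i$ in a Lebesgue null set. A property holds for \emph{typical} $u\in E$ if it fails only on a thin set.
\end{definition}

A typical property is generic in the sense of Baire and prevalent in the sense of \cite{HSY92}.

\begin{thmx}[main theorem]\label{thm:main}
Let $\cD$ be any distribution, and let $H_a$, $a\in\R^\ell$, be a smooth family of $\cD$-Hamiltonians. For typical $u\in E$, the cycles on the levels $\{H_a+u=0\}$, $a\in\R^\ell$, have the following properties.
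\begin{enumerate}[(a)]
\item If $\ell=0$, no unobstructed cycle is degenerate.
\item If $\ell=1$, no unobstructed cycle is a limit of degenerate cycles different from it. Here convergence means convergence of $(a,\theta(0),T)$.
\item For every $\ell$, every unobstructed cycle has finite multiplicity.
\end{enumerate}
\end{thmx}

\begin{remark}
The restriction to unobstructed cycles is necessary, cycle by cycle. If $\eta$ is a $T$-periodic abnormal lift, then $(\theta+s\eta,T)$ is a cycle on the same level for every $s$ (Lemma \ref{lem:lifts}). So an obstructed cycle is always degenerate, is a limit of degenerate cycles, and has infinite multiplicity. Also, (a) cannot extend to $\ell=1$, since an elliptic eigenvalue that moves with $a$ must cross roots of unity.
\end{remark}

\begin{remark}
The orbits considered in \cite{AZ24} have no nonzero abnormal lift, so all their cycles are unobstructed. Hence (a) removes from the main theorem of \cite{AZ24} the assumptions on the co-rank, on reversibility and on the energy, as well as the perturbation of the kinetic energy. For $\cD=TM$ and Baire generic smooth potentials, (a) is contained in \cite{Ber23}. Parts (b) and (c) appear to be new even for $\cD=TM$. For unconstrained perturbations, their models are Meyer's study of generic bifurcations \cite{Mey70} and Tougeron's theorem that infinite multiplicity has infinite codimension \cite{Tou72}. A finiteness theorem in the same spirit for minimizing measures is proved in \cite{BC08}.
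\end{remark}

Let $O\subset M$ be the open set on which $\cD$ is bracket generating. We will see that, typically, every cycle whose projection meets $O$ is unobstructed. The family $H_a=H-a$ then gives the following.

\begin{thmx}[All energy levels]\label{thm:energy}
Let $H$ be a $\cD$-Hamiltonian, where $\cD$ is bracket generating. For typical $u\in E$, the following holds for every $L>0$ and every compact subset $\mathcal C$ of the domain of $H$ that contains no equilibrium of $H+u$.
\begin{enumerate}[(a)]
\item On every energy level of $H+u$, only finitely many cycles with $T\le L$ lie in $\mathcal C$.
\item On all levels together, only finitely many degenerate cycles with $T\le L$ lie in $\mathcal C$.
\end{enumerate}
In particular, $H+u$ has at most countably many degenerate closed orbits in the whole phase space.
\end{thmx}

By the Maupertuis principle, the flow of $e^{-\varphi}K$ on the level $1$ is a time change of the flow of $K-e^{\varphi}$ on the level $0$. This leads to results on metrics.

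\begin{thmx}[Application to metrics]\label{thm:metric}
\leavevmode
\begin{enumerate}[(a)]
\item Let $K_a$, $a\in\R^\ell$, be a smooth family of sub-Riemannian or sub-Finsler Hamiltonians on any distribution. For typical $\varphi\in E$, the conclusions of Theorem \ref{thm:main} hold on the levels $\{e^{-\varphi}K_a=1\}$, and every cycle whose projection meets $O$ is unobstructed.
\item Let $\dim M\ge3$, and let $\cD$ be co-orientable of co-rank $1$. If $\cD$ is not integrable on any non-empty open set, then for every sub-Riemannian or reversible sub-Finsler $K$, the metric $e^{-\varphi}K$ is bumpy for a residual set of $\varphi\in C^\infty(M)$. Otherwise, there is a non-empty open set of sub-Riemannian metrics on $\cD$ none of which is bumpy.
\end{enumerate}
\end{thmx}

In (b), bumpiness refers to all closed orbits, including those with singular projection.

\subsection*{Discussion and questions}

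One would like a statement about obstructed cycles too. The abnormal lifts of a closed orbit form an isotropic subspace $A$ that is invariant under $dP$. The natural guess is that, generically, the map induced on the symplectic reduction $A^\omega/A$ has no root of unity as an eigenvalue. Proposition \ref{prop:example} shows that this is false for generic potentials. We leave the following questions open.

\begin{question}
What is the largest multiplicity in Theorem \ref{thm:main}(c), in terms of $\ell$ and of the ratio of $T$ to the minimal period?
\end{question}

\begin{question}
For which distributions of co-rank at least $2$ are bumpy metrics dense?
\end{question}

\subsection*{Outline of the proof}

A cycle may run many times along each arc of its projection, so we cannot rely on the Poincar\'e map being controllable by potentials. We use instead the fact that, for typical $u$, every solution of every equation in a given countable list persists to first order under all perturbations.

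\begin{itemize}
\item Section \ref{sec:local} computes the effect of a potential on the Poincar\'e map.
\item Section \ref{sec:trans} proves the persistence property, extends it to formal curves, and deduces Theorem \ref{thm:main}. Transversality without surjectivity is in the spirit of Henry \cite[Chapter 5]{Hen05}. Testing it on formal curves is analogous to Teissier's idealistic Bertini theorem \cite{Tei77}.
\item Section \ref{sec:singular} studies singular orbits. It contains the proofs of Theorems \ref{thm:energy} and \ref{thm:metric}, and the counterexample.
\end{itemize}

\section{Local perturbations of the Poincar\'e map}\label{sec:local}

A map on an open subset of $C^\infty(M)\times\R^N$ is called smooth if all its iterated directional derivatives exist and are jointly continuous in the point and the directions. Finite time flows depend smoothly on the potential in this sense. We write $\partial_f$ for the derivative in the direction $f\in C^\infty(M)$.

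\subsection{Return maps and their first variation}

Let $(\theta,T)$ be a cycle on $\{H_a+u=0\}$. By Lemma \ref{lem:zeros}, we can choose the origin of time and coordinates $q=(q_1,\hat q)$ so that $q_1(0)=0\ne\dot q_1(0)$. Then $x=(\hat q,\hat p)\in\R^{2d}$ is a system of coordinates on $\{q_1=0,\ H_a+u=0\}$ near $\theta(0)$, and this remains true for nearby $(u,a)$. We obtain a smooth return time $\tau(u,a,x)$ close to $T$, and a smooth map $P(u,a,x)$ that preserves $\omega=d\hat p\wedge d\hat q$.

We call these data a \emph{return chart}. All nearby cycles are represented by fixed points in this chart. By second countability, countably many return charts represent all cycles for all $(u,a)$, and we fix such a collection.

In a return chart, $d$ denotes the differential in $x$, and
\[
G=P-x,\qquad I_f=\int_0^{\tau}f(q(t))\,dt,
\]
where the integral is taken along the orbit that starts at $x$. Since $dP$ is symplectic,
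\begin{equation}\label{eq:orth}
dG\,\xi=0\quad\Longrightarrow\quad\omega(\xi,dG\,v)=0\quad\text{for all }v.
\end{equation}

\begin{lemma}\label{lem:variation}
At every point of a return chart, $\omega(dP\,\xi,\partial_fP)=dI_f\,\xi$ for all $\xi\in\R^{2d}$.
\end{lemma}

\begin{proof}
Let $S(s,x)=\int p\,dq$ along the segment of $H_a+u+sf$ from $x$ to its return point. The variation of $S$ is the boundary term $p\,\delta q$ plus $\int d(H_a+u+sf)(\delta\theta)\,dt$. The energy is fixed, so the integrand equals $-f\,\delta s$. Both endpoints lie in $\{q_1=0\}$. Hence, on the space of $(s,x)$, the form
\[
P^*(\hat p\,d\hat q)-\hat p\,d\hat q-I_f\,ds
\]
is exact. Evaluating its exterior derivative on $(\xi,\partial_s)$ gives the formula.
\end{proof}

\subsection{Jacobi fields}

Fix $u$, and let $z_0=(a_0,x_0)$ represent a cycle $(\theta,T)$. A vector $\xi\in\R^{2d}$ is tangent to the section and to the energy level at $\theta(0)$. Let $(\delta q_\xi,\delta p_\xi)$ be the solution of the linearized Hamilton equations with this initial value.

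\begin{lemma}\label{lem:jacobi}
Suppose that $\delta q_\xi(t)\in\R\dot q(t)$ for a dense set of $t\in[0,T]$. Then $\delta q_\xi=0$, and $\delta p_\xi$ is an abnormal lift on $[0,T]$. If moreover $dG\,\xi=0$, this lift is $T$-periodic.
\end{lemma}

\begin{proof}
On an interval where $\dot q\ne0$, write $(\delta q_\xi,\delta p_\xi)=\lambda(t)\dot\theta+(0,\eta)$. Since $\dot\theta$ also solves the linearized equations, $\dot\lambda\,\dot q=\partial^2_{pp}H\,\eta$. Tangency to the energy level gives $\eta\cdot\dot q=0$, so $\partial^2_{pp}H(\eta,\eta)=0$. As $\partial^2_{pp}H\ge0$, it follows that $\partial^2_{pp}H\,\eta=0$ and $\dot\lambda=0$.

By Lemma \ref{lem:zeros}, $\dot q$ has finitely many zeros in $[0,T]$, and $\ddot q\neq0$ at each of them. The derivative of $\delta q_\xi$ there is $\lambda\ddot q$ from either side. Hence $\lambda$ is a single constant on $[0,T]$. The $q_1$-component at $t=0$ shows that $\lambda=0$, and Lemma \ref{lem:lifts} shows that $\delta p_\xi$ is an abnormal lift. Finally, $(0,\delta p_\xi(T))$ is tangent to the section, so it represents $dP\,\xi$.
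\end{proof}

\subsection{Strands}

A \emph{box} is a coordinate neighborhood $V=J\times B\subset M\setminus\{q(0)\}$, with coordinates $(r,y)\in\R\times\R^d$, such that $\{t\in[0,T]\mid q(t)\in V\}$ consists of $n\ge1$ intervals, each mapped diffeomorphically by $q$ onto $J\times\{0\}$. The corresponding pieces of the orbit are the \emph{strands}. The next lemma is related to the analysis of overlapping arcs in \cite{Ber23,AZ24}.

\begin{lemma}\label{lem:box}
For a dense set of $t\in[0,T]$, the point $q(t)$ lies in a box.
\end{lemma}

\begin{proof}
Every interval contains an open interval $I$ on which $q$ is an embedding, and such that $q(I)$ avoids $q(0)$ and the images of the zeros of $\dot q$. Each point of $q(I)$ has finitely many preimages in $[0,T]$. Choose $t_1\in I$ for which their number $n$ is minimal, and call them $t_1,\dots,t_n$.

Take disjoint open intervals $I_\alpha\ni t_\alpha$ on which $q$ is an embedding. A point of $q(I)$ close to $q(t_1)$ has all its preimages in $\bigcup I_\alpha$. By minimality, it has one in each $I_\alpha$. So each embedded arc $q(I_\alpha)$ contains a sub-arc of $q(I)$ around $q(t_1)$, and these arcs coincide near $q(t_1)$. It remains to straighten the common arc.
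\end{proof}

After shrinking a box $V$, the segment associated with any $z=(a,x)$ close to $z_0$ crosses $V$ along $n$ graphs $y=y^\alpha(r;z)$, with $y^\alpha(r;z_0)=0$. For $f$ supported in $V$,
\begin{equation}\label{eq:strands}
I_f(z)=\sum_{\alpha=1}^n\int_J f\big(r,y^\alpha(r;z)\big)\,w_\alpha(r;z)\,dr,\qquad w_\alpha=1/|\dot r|>0.
\end{equation}
We will use cutoffs $\chi=\chi_0(r)\chi_1(y)$ with compact support in $V$, where $\chi_0\ge0$ is not identically zero and $\chi_1=1$ near $0$.

The vector $dy^\alpha(r;z_0)\,\xi$ is the $y$-component of $\delta q_\xi$ on the strand $\alpha$. Lemmas \ref{lem:jacobi} and \ref{lem:box} therefore give the following, after shrinking $J$ and renumbering.

\begin{corollary}\label{cor:box}
If the cycle is unobstructed and $0\ne\xi\in\ker dG(z_0)$, there is a box in which $dy^1_1(r;z_0)\,\xi\ne0$ for all $r\in J$.
\end{corollary}

\section{Parametric transversality and proof of the main theorem}\label{sec:trans}

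\subsection{Parametric transversality without surjectivity}

\begin{lemma}\label{lem:persist}
Let $\cF$ be a countable family of smooth real functions on an open set $\mathcal W\subset C^\infty(M)\times\R^N$. For typical $u\in E$ the following holds. For every $z$ with $(u,z)\in\mathcal W$ and every $f\in C^\infty(M)$, there is $v\in\R^N$ such that
\[
\partial_fF(u,z)+\partial_zF(u,z)\,v=0\qquad\text{for all }F\in\cF\text{ with }F(u,z)=0.
\]
The same holds for $u=-e^\varphi$ with $\varphi\in E$ typical.
\end{lemma}

\begin{proof}
Suppose the conclusion fails at $(u,z)$. An inconsistent system of linear equations in $\R^N$ has an inconsistent finite subsystem. So there is a finite tuple $\Phi$ of members of $\cF$ with $\Phi(u,z)=0$ and $\partial_f\Phi\notin\im\partial_z\Phi$. This condition is open in $f$, so we may take $f$ in a fixed countable dense subset of $E$.

Let $\rho$ be the rank of $\partial_z\Phi$. Then $(\partial_f\Phi,\partial_z\Phi)$ has rank $\rho+1$. Keeping $\rho+1$ suitable components of $\Phi$, we find that $(u,z)$ belongs to
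\[
S_{f,\Phi}=\big\{\Phi=0,\quad(\partial_f\Phi,\partial_z\Phi)\text{ is onto},\quad\partial_z\Phi\text{ is not onto}\big\}\subset E\times\R^N.
\]
There are countably many such sets. Each is locally closed, so its projection to $E$ is a countable union of closed sets. Over a line $s\mapsto u'+sf$, the first two conditions define a finite-dimensional manifold, and the third describes the critical points of $s$ on it. By Sard's theorem, the projection of $S_{f,\Phi}$ meets the line in a null set. Hence this projection is thin.

For the last claim, apply the first to the functions $F(-e^\varphi,z)$, and note that multiplication by $-e^\varphi$ maps $C^\infty(M)$ onto itself.
\end{proof}

A \emph{formal curve} is an element $z(\sigma)\in\C[[\sigma]]^N$ with $z(0)$ real. It is \emph{real} if all its coefficients are real. For a smooth function $F(u,a,z)$, we denote by $[F]\in\C[[\sigma]]$ the result of substituting $z(\sigma)$ into the Taylor series of $F(u,a,\cdot)$ at $z(0)$. The finite-dimensional variable $a$ does not depend on $\sigma$, and it may be absent.

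\begin{lemma}\label{lem:formal}
Let $\cF$ be a countable family of smooth functions $F(u,a,z)$ on a common open set. For typical $u$, and for $u=-e^\varphi$ with typical $\varphi$, the following holds. For every $a$, every formal curve based in the domain, and every $f\in C^\infty(M)$, there are a real vector $b$ and $v\in\C[[\sigma]]^N$ such that
\[
[\partial_fF]+[\partial_aF]\,b+[\partial_zF]\,v=0\qquad\text{for all }F\in\cF\text{ with }[F]=0.
\]
If the curve is real, $v$ can be chosen real.
\end{lemma}

\begin{proof}
Fix $j$. The real and imaginary parts of the coefficients of $\sigma^0,\dots,\sigma^j$ in $[F]$ are smooth functions of $u$, of $a$, and of the first $j+1$ coefficients of the curve. Apply Lemma \ref{lem:persist} to these functions, for every $j$. It shows that the affine space $\mathcal A_j$ of solutions $(b,v)$ modulo $\sigma^{j+1}$ is non-empty.

The images of $\mathcal A_i$ in $\mathcal A_j$, $i\ge j$, form a decreasing sequence of non-empty finite-dimensional affine spaces, so they stabilize. Truncation maps each stable image onto the previous one, and we can choose a solution order by order. For a real curve, take its real part.
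\end{proof}

We will use Lemma \ref{lem:formal} for two families in each return chart. These families depend neither on $u$ nor on the cycle. For the rest of this section, $u$ is a potential for which its conclusion holds for all of them.

\subsection{Finite multiplicity}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
Suppose that $z_0=(a_0,x_0)$ represents an unobstructed cycle of infinite multiplicity. The ideal generated by the Taylor series of $G(u,a_0,\cdot)$ in $\C[[x-x_0]]$ is then contained in a prime ideal of dimension one. The normalization of the quotient by this prime is isomorphic to $\C[[\sigma]]$. We obtain a formal curve
\[
x(\sigma)=x_0+\sigma^j\xi+O(\sigma^{j+1}),\qquad j\ge1,\quad0\ne\xi\in\C^{2d},
\]
with $[G]=0$. In particular $dG(z_0)\,\xi=0$ and $[dP]\,x'=x'$, where $x'=dx/d\sigma$.

Apply Lemma \ref{lem:formal} to the components of $G$, with $z=x$. For every $f$ there are $b$ and $v$ with $[\partial_fP]+[\partial_aP]\,b+[dG]\,v=0$. Pair this identity with $x'$. Lemma \ref{lem:variation} and \eqref{eq:orth} give
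\[
\frac{d}{d\sigma}[I_f]=-\omega\big(x',[\partial_aP]\,b\big).
\]
So all the series $[I_f]$ lie in one space of dimension at most $\ell+1$. The nonzero ones therefore have only finitely many different orders.

Now apply Corollary \ref{cor:box} to the real or the imaginary part of $\xi$. Put $\nu_\alpha(r)=dy_1^\alpha(r;z_0)\,\xi\in\C$, so that $\nu_1\neq0$. For $f=\chi\,y_1^i$, formula \eqref{eq:strands} gives
\[
[I_f]=\sigma^{ij}\int_J\chi_0(r)\sum_\alpha w_\alpha(r;z_0)\,\nu_\alpha(r)^i\,dr+O(\sigma^{ij+1}).
\]
Fix $r_0\in J$. The sum over $\alpha$ cannot vanish at $r_0$ for $n$ consecutive positive values of $i$. Indeed, after collecting equal nonzero values $\nu_\alpha(r_0)$, the weights are still positive, and the Vandermonde determinant applies. So for infinitely many $i$, a cutoff concentrated near $r_0$ makes $[I_f]$ have order exactly $ij$. This is a contradiction.
\end{proof}

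\subsection{Reduction to formal curves of degenerate cycles}

From now on $z=(a,x)$, so the parameter may vary along a formal curve. Our main technical result is the following.

\begin{proposition}\label{prop:nocurve}
Let $z(\sigma)=(a(\sigma),x(\sigma))$ be a real formal curve with $[G]=0$, such that $z_0=z(0)$ represents an unobstructed cycle. Assume that $\ell=0$, or that $\ell=1$ and $a(\sigma)$ is not constant. Then $[\det dG]\ne0$.
\end{proposition}

We write $O(\sigma^\infty)$ for a quantity that is $O(\sigma^i)$ for every $i$, and call it \emph{flat}.

\begin{proof}[Proof of Theorem \ref{thm:main}(a) and (b) assuming Proposition \ref{prop:nocurve}]
For (a), apply the proposition to a constant curve.

For (b), translate the unobstructed fixed point to $z_0=0$. Suppose that $G$ and $\det dG$ vanish at points $z_k=(a_k,x_k)\ne0$ that tend to $0$. By (c) and \eqref{eq:loj},
\begin{equation}\label{eq:holder}
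|x_k|^\mu\le C|G(u,0,x_k)|\le C'|a_k|.
\end{equation}
Hence $a_k\ne0$. Passing to a subsequence and changing the sign of $a$ if needed, we assume $a_k>0$.

Let $(G)\subset\R[[a,x]]$ be the ideal generated by the Taylor series of $G$. By (c) and the formal preparation theorem, $\R[[a,x]]/(G)$ is a finitely generated $\R[[a]]$-module. So for each coordinate $x^i$ there is a monic polynomial $W_i\in\R[[a]][X]$ with $W_i(a,x^i)\in(G)$. By the Newton--Puiseux theorem, for some integer $e\geq1$,
\[
W_i(\sigma^e,X)=\prod_j\big(X-\rho_{ij}(\sigma)\big),\qquad\rho_{ij}\in\C[[\sigma]].
\]
By Borel's theorem, we may represent all these series by smooth functions. Put $\sigma_k=a_k^{1/e}$. Since $G(u,z_k)=0$, and since flat functions of $z_k$ are $O(\sigma_k^\infty)$ by \eqref{eq:holder}, we get
\[
\prod_j|x_k^i-\rho_{ij}(\sigma_k)|=O(\sigma_k^\infty).
\]
Along a subsequence, the smallest factor has a fixed index $j(i)$, and this factor is itself $O(\sigma_k^\infty)$. As $x_k^i$ is real and tends to $0$, the series $\rho_{i,j(i)}$ is real and has no constant term.

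Thus $z_k=z(\sigma_k)+O(\sigma_k^\infty)$ for the real formal curve $z(\sigma)=\big(\sigma^e,(\rho_{i,j(i)}(\sigma))_i\big)$. It follows that $[G]=0$ and $[\det dG]=0$, which contradicts the proposition.
\end{proof}

\subsection{Proof of Proposition \ref{prop:nocurve}}

Let $\bK=\R((\sigma))$ and $N=\ker[dG]\subset\bK^{2d}$. We must show that $N=0$.

Choose a smooth curve $\tilde z(\sigma)$ with Taylor series $z(\sigma)$. Let $\theta_\sigma$ be the orbit segment from $\tilde z(\sigma)$ to its return point. For a smooth family of potentials $g=(g_\sigma)$ with Taylor series $\sum_j\sigma^jg_j$, we put
\[
[\partial_gF]=\sum_j\sigma^j[\partial_{g_j}F].
\]
This is the Taylor series of $\partial_{g_\sigma}F(u,\tilde z(\sigma))$. We use the same convention for all expressions that are linear in $g$.

Call $g$ \emph{invisible} if $g_\sigma$ and its differential on $M$ are $O(\sigma^\infty)$, uniformly along the projection of $\theta_\sigma$. This is a formal version of the classical perturbations that preserve an orbit \cite{KT72,RR12}. If $f$ and $g$ are invisible, then
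\begin{equation}\label{eq:invisible}
[\partial_gG]=0,\qquad[\partial_f\partial_gG]=0.
\end{equation}
Indeed, for small $s,s'$, the segment $\theta_\sigma$ satisfies the Hamilton equations and the energy condition for the potential $u+sf_\sigma+s'g_\sigma$ up to a flat error. By Gronwall's inequality,
\[
P(u+sf_\sigma+s'g_\sigma,\tilde z(\sigma))-P(u,\tilde z(\sigma))
\]
is flat in $\sigma$. This difference is smooth in $(s,s',\sigma)$, so its derivatives in $s$ and $s'$ are flat as well.

For invisible $g$, we define a symmetric $\bK$-bilinear form on $N$ by
\[
B_g(\xi,\xi')=\omega\big(\xi,[\partial_g\,dG]\,\xi'\big)=[d^2I_g](\xi,\xi').
\]
The second equality follows by differentiating Lemma \ref{lem:variation} in $x$ and using $[\partial_gP]=0$.

\begin{lemma}\label{lem:positive}
For every nonzero $\xi\in N$ there is an invisible $g$ with $B_g(\xi,\xi)\ne0$.
\end{lemma}

\begin{proof}
Multiplying by a power of $\sigma$, we may assume that $\xi\in\R[[\sigma]]^{2d}$ and $\xi(0)\ne0$. Then $\xi(0)\in\ker dG(z_0)$. Take the box of Corollary \ref{cor:box} for $\xi(0)$, and put $Y_\alpha(r,\sigma)=y_1^\alpha(r;\tilde z(\sigma))$.

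Not being flat in $\sigma$ is an open condition on $r$. After shrinking $J$ finitely many times, each difference $Y_\alpha-Y_\beta$ is therefore flat at every $r\in J$ or at none. In the first case we call $\alpha$ and $\beta$ equivalent. Let $\mathcal R$ be a set of representatives of the classes, and put
\[
\Phi_\sigma(r,y_1)=\prod_{\beta\in\mathcal R}\big(y_1-Y_\beta(r,\sigma)\big),\qquad g_\sigma=\chi\,\Phi_\sigma^2.
\]
The function $\Phi_\sigma$ is flat on every strand of $\theta_\sigma$, so $g$ is invisible. Differentiating \eqref{eq:strands} twice in $x$, we get the identity of formal series
\[
B_g(\xi,\xi)=2\sum_\alpha\int_J\chi_0\,[w_\alpha]\,\Psi_\alpha^2\,dr,\qquad
\Psi_\alpha=\partial_{y_1}\Phi_\sigma(r,Y_\alpha)\cdot[dy_1^\alpha]\,\xi.
\]
At every $r$, the series $\Psi_1$ is the product of $[dy^1_1]\,\xi$ and of the series $Y_1-Y_\beta$ with $\beta\in\mathcal R$ not equivalent to $1$. So it is nonzero. Let $j$ be the least order of $\Psi_\alpha(r,\cdot)$, over all $\alpha$ and all $r$ with $\chi_0(r)>0$. The coefficient of $\sigma^{2j}$ in $B_g(\xi,\xi)$ is a sum of integrals of non-negative continuous functions that are not all zero. Hence it is positive.
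\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nocurve}]
Suppose that $N\ne0$. Fix a countable dense set $\mathcal G\subset C^\infty(M)$. Let $\cF$ be the countable unital ring generated by the entries of $G$, of $dG$, and of $\partial_gG$ for $g\in\mathcal G$. Put $\cI=\{F\in\cF\mid[F]=0\}$.

\textit{Step 1.} For every smooth family $f$ there is $v_f\in\bK^{2d}$ such that
\begin{equation}\label{eq:key}
[\partial_fF]+[dF]\,v_f=0\qquad\text{for all }F\in\cI.
\end{equation}
To see this, apply Lemma \ref{lem:formal} in the variable $z=(a,x)$ to each Taylor coefficient $f_j$, and sum the solutions with weights $\sigma^j$. We get $v\in\R[[\sigma]]^{\ell+2d}$ with $[\partial_fF]+[\partial_zF]\,v=0$ for all $F\in\cI$. If $\ell=0$, we are done. If $\ell=1$, note that $[\partial_zF]\,z'=0$ for $F\in\cI$, and that $a'\ne0$. Subtracting a $\bK$-multiple of $z'$ removes the $a$-component of $v$.

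\textit{Step 2.} By Cramer's rule, there are vectors $\xi_1,\dots,\xi_\kappa$ with entries in $\cF$ whose series $[\xi_i]$ form a basis of $N$. The entries of $dG\,\xi_i$ belong to $\cI$. Applied to $G$, formula \eqref{eq:key} shows that $[\partial_gG]\in\im[dG]$. By \eqref{eq:orth}, we obtain
\[
\omega(\xi_i,\partial_gG)\in\cI\qquad\text{for all }g\in\mathcal G.
\]
We can thus apply \eqref{eq:key} to these functions too:
\begin{equation}\label{eq:second}
\omega\big([\partial_f\xi_i]+[d\xi_i]\,v_f,\,[\partial_gG]\big)+\omega\big([\xi_i],\,[\partial_f\partial_gG]+[\partial_g\,dG]\,v_f\big)=0.
\end{equation}
For fixed $f$, each coefficient of the left side is a continuous linear function of $g$. So \eqref{eq:second} holds for all $g\in C^\infty(M)$. Summing over Taylor coefficients, it holds for all smooth families $g$.

\textit{Step 3.} Let $f$ be invisible. By \eqref{eq:invisible} and \eqref{eq:key} for $G$, we have $v_f\in N$. For every invisible $g$, formulas \eqref{eq:invisible} and \eqref{eq:second} give $B_g([\xi_i],v_f)=0$ for all $i$, and hence $B_g(v_f,v_f)=0$. Lemma \ref{lem:positive} implies $v_f=0$.

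Now \eqref{eq:key}, applied to $dG\,\xi_i$, reads
\[
[\partial_f\,dG]\,[\xi_i]+[dG]\,[\partial_f\xi_i]=0.
\]
Pairing with $N$ and using \eqref{eq:orth}, we get $B_f=0$. This holds for every invisible $f$, which contradicts Lemma \ref{lem:positive}.
\end{proof}

This completes the proof of Theorem \ref{thm:main}. The only property of $u$ that we used is the conclusion of Lemma \ref{lem:formal}, so the theorem also holds for $u=-e^\varphi$ with typical $\varphi$.

\section{Singular orbits and proof of the applications}\label{sec:singular}

\subsection{The bracket generating region}

The next statement is a version for potentials of the generic non-singularity of controls, due to Sontag \cite{Son92} and Coron \cite{Cor94}. See also \cite{CJT08} for generic costs.

\begin{proposition}\label{prop:regular}
For typical $u$, and for $u=-e^\varphi$ with typical $\varphi$, the following holds for all $a$. If an orbit segment of $H_a+u$ projects into $O$ with nonzero velocity, then its projection has no nonzero abnormal lift. In particular, every cycle whose projection meets $O$ is unobstructed.
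\end{proposition}

\begin{proof}
We work in one of countably many charts with a frame. Write $\partial_pH_a=\sum_ic_i(a,q,p)X_i$. Then $\partial_pc$ has rank $m$. The Hamilton equations and \eqref{eq:adjoint} form a differential equation for $\zeta=(q,p,\eta)$. For each iterated bracket $Y$ of the frame, including the $X_i$ themselves, put
\[
\psi_Y(a,\zeta)=\sum_ic_i(a,q,p)\,\eta\cdot[X_i,Y](q).
\]
This is the time derivative of $\eta\cdot Y$ along solutions. For each rational $\epsilon>0$, apply Lemma \ref{lem:persist} to the functions $\psi_Y(a,\zeta(t))$ of $(u,a,\zeta(0))$, where $t\in[0,\epsilon]$ is rational.

Let $\eta$ be an abnormal lift on an open interval where $\dot q\neq0$. We claim that $\eta\cdot Y\equiv0$ implies $\eta\cdot[X_i,Y]\equiv0$ for all $i$. By induction, $\eta$ then annihilates all brackets, so it vanishes over $O$.

Suppose the claim fails. Then $\psi_Y$ vanishes along the solution, but $\partial_p\psi_Y\ne0$ at some time. After a time translation, $\partial_p\psi_Y\ne0$ on an interval $[0,\epsilon]$ on which $q$ is an embedding. By Lemma \ref{lem:persist}, the functions $t\mapsto\partial_f\big(\psi_Y(a,\zeta(t))\big)$, $f\in C^\infty(M)$, span a finite-dimensional space.

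By variation of constants, these functions have the form
\[
t\longmapsto\int_0^t\Lambda(t,s)\,df(q(s))\,ds,
\]
where $\Lambda$ is continuous and $\Lambda(t,t)=-\partial_p\psi_Y\ne0$. The smooth covector field $df(q(s))$ on $[0,\epsilon]$ is arbitrary. Given $0=t_0<t_1<\dots<t_j\le\epsilon$, choose $f_i$ so that $df_i(q(s))$ is supported in $(t_{i-1},t_i)$ and the integral is nonzero at $t_i$. The values of these $j$ functions at $t_1,\dots,t_j$ form an invertible triangular matrix. Since $j$ is arbitrary, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:energy} and Theorem \ref{thm:metric}(a)]
Take $H_a=H-a$. Periods in $\mathcal C$ are bounded below, because $\mathcal C$ is compact and contains no equilibrium. So any infinite sequence of distinct cycles in $\mathcal C$ with $T\le L$ has a subsequence that converges to a cycle. The limit is unobstructed by Proposition \ref{prop:regular}. If the cycles have the same energy, this contradicts Theorem \ref{thm:main}(c) and \eqref{eq:loj}. If they are degenerate, it contradicts Theorem \ref{thm:main}(b). Countability follows by exhausting the complement of the equilibria by compact sets.

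For Theorem \ref{thm:metric}(a), apply Theorem \ref{thm:main} and Proposition \ref{prop:regular} to $K_a-e^\varphi$. A time change preserves Poincar\'e maps and abnormal lifts.
\end{proof}

\subsection{Distributions of co-rank 1}

\begin{proof}[Proof of Theorem \ref{thm:metric}(b)]
Assume first that $\cD$ is not integrable on any non-empty open set. By the Frobenius theorem, the closed set $Z=M\setminus O$ is nowhere dense. Take $E=C^\infty(M)$. Let $\mathcal T$ be a residual set of $\varphi$ for which $K-e^\varphi$ satisfies Theorem \ref{thm:main}(a), Proposition \ref{prop:regular}, and Lemma \ref{lem:persist} for $G$ in every return chart.

Let $\varphi\in\mathcal T$, and let $\theta$ be a degenerate closed orbit on $\{K=e^\varphi\}$, with minimal period $T$. Then $q$ has a nonzero periodic abnormal lift $\eta$, and $q$ stays in $Z$. Since the co-rank is $1$, every abnormal lift on a subinterval is a multiple of $\eta$. If $t_0$ is a period of $q$, then $\eta(\cdot+t_0)=b\eta$, with $b>0$ by co-orientability. As $\eta$ is periodic, $b=1$. In particular, $\eta$ is $T$-periodic.

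\textit{Step 1. Every box of $(\theta,T)$ has only one strand.} By strict convexity, the direction of the velocity and the energy determine $p$ modulo $\cD^\perp$. So two strands with the same direction have the same velocity, and they differ by an abnormal lift by Lemma \ref{lem:lifts}. Thus $\theta(t+t_0)=\theta(t)+s\eta(t)$ on an interval, for some $t_0\notin T\Z$. Both sides are orbits, so this holds for all $t$. Then $\theta(t+jt_0)=\theta(t)+js\eta(t)$ for all $j$. Since $\theta$ is bounded, $s=0$, which contradicts the minimality of $T$.

If two strands have opposite directions, we compare $\theta$ with the orbit $(q(-t),-p(-t))$ in the same way. We get $q(t_0-t)=q(t)$ for some $t_0$ and all $t$. Then $\dot q(t_0/2)=0$, which is impossible on $\{K=e^\varphi\}$.

\textit{Step 2. The orbit can be moved in all directions.} Let $x_0$ represent $(\theta,T)$, and let $\hat\eta\in\R^{2d}$ be the vertical vector given by $\eta(0)$. If $dI_f\,\xi=0$ for all $f$, then \eqref{eq:strands} with one strand shows that $\delta q_\xi$ is parallel to $\dot q$ in every box. By Lemma \ref{lem:jacobi}, $\xi\in\R\hat\eta$. Lemma \ref{lem:variation} now shows that the vectors $\partial_fG$ span a space that contains the symplectic orthogonal $\hat\eta^\omega$. On the other hand, Lemma \ref{lem:persist} and \eqref{eq:orth} give $\partial_fG\in\im dG\subset\hat\eta^\omega$. Therefore
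\[
\{\partial_fG\mid f\in C^\infty(M)\}=\im dG=\hat\eta^\omega,\qquad\ker dG=\R\hat\eta.
\]
Let $N'$ be a complement of $\R\hat\eta$, and let $\Pi$ be a projection onto $\hat\eta^\omega$. For $\varphi'$ near $\varphi$, the equation $\Pi G(-e^{\varphi'},x)=0$ has a unique solution $x(\varphi')\in x_0+N'$ near $x_0$, and $\varphi'\mapsto x(\varphi')$ is a submersion. Let $q_{\varphi'}(t)$ be the projection of the orbit of $x(\varphi')$. Since $\hat\eta$ is vertical, $N'$ projects onto the $\hat q$-space. So $(t,\varphi')\mapsto q_{\varphi'}(t)\in M$ is a submersion near $(0,\varphi)$, and hence an open map there. It follows that the set of $\varphi'$ near $\varphi$ for which $q_{\varphi'}$ stays in $Z$ is nowhere dense.

\textit{Step 3. Conclusion.} In a return chart, let $\mathcal B$ be the set of all pairs $(\varphi,x_0)$ as above. If $(\varphi',x')\in\mathcal B$ is close to $(\varphi,x_0)$, the direction $\hat\eta'$ of its abnormal lift is close to that of $\hat\eta$, since both come from $\cD^\perp$. So the line of fixed points $x'+\R\hat\eta'$ meets $x_0+N'$ near $x_0$, necessarily at $x(\varphi')$. Hence $q_{\varphi'}$ stays in $Z$. Every point of $\mathcal B$ thus has a neighborhood in $\mathcal B$ whose projection to $C^\infty(M)$ is nowhere dense. By second countability, the projection of $\mathcal B$ is meager. This proves the first assertion.

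\smallskip
Assume now that $\cD$ is integrable on a non-empty open set. Since $d\ge2$, a foliation chart contains a tube with coordinates $(r,y,z)$, where $r\in\R/\Z$ and $(y,z)$ is near $0$ in $\R^{d-1}\times\R$, in which $\cD=\ker dz$. Choose a metric on $\cD$ whose Hamiltonian near $\{y=z=0\}$ is
\[
K_0=\frac{p_r^2+|p_y|^2}{1+|y|^2+z^2}.
\]
On the level $1$, with $r$ as time, the linearized equations along the closed orbit $y=p_y=z=p_z=0$, $p_r=1$, are
\[
y'=p_y,\qquad p_y'=y,\qquad z'=0,\qquad p_z'=z.
\]
For every metric on $\cD$, the coordinate $z$ is conserved. Fix $p_z(0)=0$. Closing up $y$, $p_y$ and $p_z$ after one turn is a system of $2d-1$ equations in the $2d-1$ initial values $(y,p_y,z)$. Its Jacobian at $K_0$ is invertible. So every nearby metric has a closed orbit in the tube. This orbit has the periodic abnormal lift $dz$, and hence is degenerate.
\end{proof}

\subsection{Reduction does not remove the degeneracy}

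\begin{proposition}\label{prop:example}
There are a rank $2$ distribution on a $5$-manifold, a sub-Riemannian Hamiltonian $K$ on it, and a non-empty open set of potentials $u$ with the following property. The level $\{K+u=0\}$ carries a closed orbit for which $-1$ is an eigenvalue of the map induced by $dP$ on $A^\omega/A$.
\end{proposition}

\begin{proof}
Let $M=\R/\Z\times\R^4$, with coordinates $(r,y,z_1,z_2,z_3)$. Let $\alpha(r),\beta(r)\ge0$ be nonzero smooth functions supported in $(0,\frac12)$ and $(\frac12,1)$ respectively. Put
\[
X_1=\partial_r+y\big(\alpha\,\partial_{z_1}+\beta\,(\partial_{z_2}+z_1\partial_{z_3})\big),\qquad X_2=\partial_y,
\]
and $K=(p\cdot X_1)^2+(p\cdot X_2)^2$. Let $u$ be close to $u_0=-(1+y^2+|z|^2)$. With $r$ as time, the orbits with $\dot r>0$ on the zero level are those of
\[
\mathfrak h=y\big(\alpha p_1+\beta(p_2+z_1p_3)\big)-\sqrt{-u-p_y^2},
\]
where $p_i$ is dual to $z_i$.

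\textit{Step 1. A line of closed orbits.} For $u=u_0$, the origin is a solution. A periodic solution of the linearized equations along it satisfies
\[
0=\int_0^1\Big(yp_y+\sum_iz_ip_i\Big)'dr=\int_0^1\big(p_y^2+y^2+|z|^2\big)\,dr.
\]
The $p_i$ are then constant, with $\alpha p_1+\beta p_2=0$. So only $p_3$ can be nonzero. For every $u$, the solutions of the nonlinear equations satisfy
\[
z_3(1)-z_3(0)=z_1(1)\big(z_2(1)-z_2(0)\big).
\]
We may therefore drop the closing equation for $z_3$ and impose $p_3(0)=0$. The implicit function theorem gives, for $u$ near $u_0$, a closed orbit $\theta$ near the origin.

The abnormal lifts of its projection are given by
\[
\eta_r=\eta_y=0,\quad\eta_2'=\eta_3'=0,\quad\eta_1'=-\beta y\eta_3,\quad\alpha\eta_1+\beta(\eta_2+z_1\eta_3)=0.
\]
As $\int_0^1\beta y\,dr=0$, they are the multiples of a single $1$-periodic lift $\eta$, with $\eta_3=1$, $\eta_2=-z_1(1)$, and $\eta_1=0$ on $[0,\frac12]$. All the orbits $\theta+\lambda\eta$ are closed. For each of them, $dP$ is the identity on $A$, and by duality on $\R^{8}/A^\omega$. It suffices to find $\lambda$ for which $-1$ is an eigenvalue of $dP$.

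\textit{Step 2. An antiperiodic solution.} Write $\delta q=(\delta y,\delta z)$. The linearized equations along $\theta+\lambda\eta$ have the Hamiltonian
\[
\tfrac12\kappa\,\delta p_y^2+\delta p\cdot C\,\delta q-\tfrac12R(\delta q,\delta q)+\lambda\beta\,\delta y\,\delta z_1.
\]
Here $\kappa>0$, $C$ and $R$ depend on $r$ but not on $\lambda$, and $R$ is close to the identity. Let $\mathcal H$ be the Hilbert space of $\delta q\in H^1([0,1],\R^4)$ with $\delta q(1)=-\delta q(0)$ and $\delta q'-C\,\delta q=(c,0,0,0)$ for some function $c$. The three constraints determine $\delta z_1,\delta z_2,\delta z_3$ from $\delta y$ by successive antiperiodic integrations. They can be solved in the same way with any right-hand side in $L^2$. On $\mathcal H$, consider
\[
Q_0=\frac12\int_0^1\Big(\frac{c^2}{\kappa}+R(\delta q,\delta q)\Big)dr
\]
and
\[
Q_1=\int_0^1\beta\,\delta y\,\delta z_1\,dr=\frac12\int_0^1\alpha\,\delta y\,dr\int_0^1\beta\,\delta y\,dr.
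\]
The form $Q_0$ is coercive, while $Q_1$ has finite rank and takes positive values. So $Q_1/Q_0$ attains a positive maximum $1/\lambda$. A maximizer is a nonzero critical point of $Q_0-\lambda Q_1$ on $\mathcal H$. By the Lagrange multiplier rule, it lifts to an antiperiodic solution of the linearized equations along $\theta+\lambda\eta$.
\end{proof}

\appendix

\section{Abnormal lifts and zeros of the velocity}

We record two elementary facts. The first is standard; compare \cite[Appendix A]{AZ24}. For $\cD=TM$, the second appears in \cite{Ber23}. Let $c_i$ be the derivative of $h$ with respect to $p\cdot X_i$. The Hamilton equations of $H+u$ read
\begin{equation}\label{eq:hamilton}
\dot q=\sum_ic_iX_i,\qquad\dot p=-\sum_ic_i\,p\cdot\partial_qX_i-\partial_qh-du.
\end{equation}
The quantities $c_i$ and $\partial_qh$ do not change when an element of $\cD^\perp$ is added to $p$.

\begin{lemma}\label{lem:lifts}
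Let $\theta=(q,p)$ be an orbit and $\eta$ a covector field along $q$. The following are equivalent:
\begin{enumerate}[(i)]
\item $\eta$ is an abnormal lift;
\item $\eta$ takes values in $\cD^\perp$, and $\theta+\eta=(q,p+\eta)$ is an orbit;
\item $(0,\eta)$ solves the linearized equations along $\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\eta$ with values in $\cD^\perp$, the difference of the equations \eqref{eq:hamilton} for $p+\eta$ and for $p$ is \eqref{eq:adjoint}. The same is true of their linearization in the direction $(0,\eta)$. Under (iii), the linearized equation for $q$ gives $\partial^2_{pp}H\,\eta=0$, which means that $\eta$ takes values in $\cD^\perp$.
\end{proof}

\begin{lemma}\label{lem:zeros}
On a non-constant periodic orbit, $\ddot q\ne0$ at every zero of $\dot q$.
\end{lemma}

\begin{proof}
Suppose that $\dot q(0)=\ddot q(0)=0$. Then all $c_i$ vanish at $\theta(0)$, and $\partial^2_{pp}H\,\dot p(0)=0$, so $\dot p(0)\in\cD^\perp$. The curve $t\mapsto(q(0),\,p(0)+t\dot p(0))$ then solves \eqref{eq:hamilton}, and it coincides with the orbit by uniqueness. But this curve is either constant or not periodic.
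\end{proof}

\end{document}
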